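\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\LL}{\mathcal L}
\newcommand{\Alb}{\mathcal A}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\Un}{{\rm U}}
\newcommand{\GamL}{\Gamma{\rm L}}

\begin{document}

\title{On 2-homogeneous sets of equiangular lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all finite sets of lines in complex or quaternionic unitary spaces whose stabilizer is transitive on the unordered pairs of lines. We also show that, up to isometry, the octonion projective plane has exactly seven sets of more than ten points with this property.
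\end{abstract}

\maketitle

\section{Introduction}

Our main result is the following classification. The terminology is explained after the statement.

\begin{theorem}\label{Main}
Let $\LL$ be a $2$-homogeneous set of $n\ge3$ pairwise nonorthogonal lines in a quaternionic unitary space. Up to equivalence, the signature matrix $S$ of $\LL$ is one of the following, where the formulas give the entries with $x\ne y$.
\begin{itemize}
\item[\rm(i)] $S$ is the signature matrix of a $2$-transitive set of lines in a complex unitary space.

\item[\rm(ii)] $n=q$ is an odd prime power, $x,y\in\FF_q$, and
$$S_{xy}=a+b\,\chi(x-y)\,i+c\,\psi(x-y)\,j.$$
Here $\chi$ is the quadratic character and $\psi$ is an odd near-field character of $\FF_q$. The numbers $a,b,c$ are real, $a^2+b^2+c^2=1$, and $b=0$ if $q\equiv1\pmod 4$.

\item[\rm(iii)] $n=q+1$ for an odd prime power $q$, the indices are the $1$-spaces $x=\langle w_x\rangle$ of $\FF_q^2$, and
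$$S_{xy}=\lambda(\det(w_x,w_y))\,j$$
for a character $\lambda$ of $\FF_q^*$ with $\lambda(-1)=-1$.

\item[\rm(iv)] $n=4$, $5$ or $6$, and $S_{xy}=\cos\theta+u_{xy}\sin\theta$ with $\theta\in\RR$ and $u_{xy}$ as in Example~\ref{Poly}.
\end{itemize}
Conversely, every line set with one of these signature matrices is $2$-homogeneous. It is $2$-transitive if and only if $S$ is equivalent to a matrix in {\rm(i), (iii)} or {\rm(iv)}, to a matrix in {\rm(ii)} with $b=0$, or to one of the eight matrices of Example~\ref{Spor}, for which $n=7$ or $11$.
\end{theorem}

We regard $\HH^d$ as a right vector space with inner product $\langle v,w\rangle=\sum\bar v_rw_r$. Let $\LL=\{v_x\HH\mid x\in\Omega\}$ be a set of $n$ lines spanning $\HH^d$, where the $v_x$ are unit vectors. Write $\Aut\LL$ for the group of permutations of $\LL$ that are induced by unitary maps. We call $\LL$ \emph{$2$-homogeneous} or \emph{$2$-transitive} if $\Aut\LL$ is transitive on the unordered or the ordered pairs of distinct lines, respectively. For lines in $\CC^d$ these terms refer to the complex unitary group.

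A $2$-homogeneous set is equiangular. Unless its lines are orthogonal, the Gram matrix of the $v_x$ is $I+\mu S$, where $0<\mu<1$ and $S$ is a \emph{signature matrix}: it is Hermitian, its diagonal is zero, and its other entries have norm $1$. Two signature matrices are \emph{equivalent} if they are conjugate under a unitary monomial matrix. Suppose that the least eigenvalue of $S$ is $-s$ and has multiplicity $m$. Then $S$ gives one line set, up to unitary maps, for each $\mu<1$ with $0<\mu\le1/s$. We have $d=n-m$ if $\mu=1/s$, and $d=n$ otherwise. The set is \emph{tight} (an equiangular tight frame) if $d<n$ and $S$ has just two eigenvalues. Throughout, $J$ is the all-ones matrix.

Let $R\le\GamL(1,q)$ be regular on $\FF_q^*$, so that $R$ is the multiplicative group of a field or of a Dickson near-field. We identify $h\in R$ with $h(1)\in\FF_q^*$. A linear character $\psi$ of $R$ then becomes a function on $\FF_q^*$, which we call a \emph{near-field character}. It is \emph{odd} if $\psi(-1)=-1$.

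The matrices in (i) are known. Dempwolff and Kantor~\cite{DK} treated the groups having a regular normal subgroup, and Iverson and Mixon~\cite{IM} the remaining ones. Earlier, Taylor~\cite{Ta} had settled the real case and Zhu~\cite{Zh} the case $n=d^2$. If $S$ is as in (i) and is not equivalent to $\pm(J-I)$, then $S$ or $-S$ belongs to one of the tight sets listed in \cite[Theorem~1.3]{IM}. We quote that list and do not reprove it.

Theorem~\ref{Main} extends these results from complex to quaternionic scalars and from ordered to unordered pairs. It makes no assumption on $d$, on tightness or on normal subgroups. King~\cite{Ki} characterized the $k$-homogeneous complex equiangular tight frames for $k\ge3$, and showed that the Paley frames of $q$ lines in $\CC^{(q-1)/2}$, $3<q\equiv3\pmod4$, are $2$-homogeneous but not $2$-transitive. The first corollary settles the case $k=2$.

\begin{corollary}\label{CorC}
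Let $\LL$ be a set of $n\ge3$ nonorthogonal lines spanning $\CC^d$ that is $2$-homogeneous under unitary and antiunitary maps, but is not $2$-transitive under unitary maps. Then $n=q\equiv3\pmod4$ is a prime power and $\LL$ has a signature matrix with $S_{xy}=a+b\chi(x-y)i$. If $\LL$ is tight and $1<d<n-1$, then it is a Paley frame or the Naimark complement of one.
\end{corollary}

\begin{corollary}\label{CorT}
Let $1<d<n-1$. There is a tight $2$-homogeneous set of $n$ lines in $\HH^d$ if and only if there is a $2$-transitive set of $n$ lines spanning $\CC^d$, or $n$ is an odd prime power and $d=(n\pm1)/2$, or $(n,d)=(6,2)$ or $(6,4)$. In each case the set can be chosen $2$-transitive.
\end{corollary}

Some of the examples have appeared before. The six lines in $\HH^2$ were found by Et-Taoui~\cite{Et} and studied by Waldron~\cite{Wa}. The complex matrices underlying (iii) are classical generalized conference matrices. Fickus, Iverson, Jasper and Mixon~\cite{FIJM} used Gauss sums to construct $q$ equi-isoclinic planes in $\CC^{q-1}$; these have the parameters of the complex form of the tight sets in (ii).

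The one remaining projective space is the octonion plane $\mathbb{OP}^2$.

\begin{theorem}\label{Oct}
Up to isometry, $\mathbb{OP}^2$ contains exactly seven $2$-homogeneous sets of $n>10$ points: three with $n=13$, one with $n=18$, two with $n=25$ and one with $n=27$. All of them are tight.
\end{theorem}

Cohn, Kumar and Minton~\cite{CKM} gave computer-assisted existence proofs for tight equiangular sets of these sizes. Our set of size $27$ is an orbit of the group of order $351$ that also appears in~\cite{Ga}, and we do not claim its existence as new. Every $n\le10$ occurs, since a projective line in $\mathbb{OP}^2$ is an $8$-sphere and contains regular simplices. We do not classify the $2$-homogeneous subsets of $\mathbb{OP}^2$ with $n\le10$.

The proofs depend on the list of finite $2$-transitive groups, and hence on the classification of the finite simple groups. In \cite{DK,IM} the stabilizer of a line acts on it through a linear character. Here it acts through a homomorphism $\rho$ into the group of unit quaternions, and $S$ need not have only two eigenvalues. We recover $S$ from $\rho$ and one further quaternion, and then compare the point stabilizers of $2$-homogeneous groups with the finite subgroups of $\SO(3)$.

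Section~\ref{Background} collects the tools, Section~\ref{Examples} constructs the examples, and Sections~\ref{Proof} and~\ref{Octonions} prove the two theorems. We also obtain the following information on automorphisms and equivalences.

\begin{remark}\label{AutRem}
Consider the matrices in Theorem~\ref{Main} that are not equivalent to complex matrices.
\begin{enumerate}
\item[(a)] Either $n=4$, or $n$ is an odd prime power and $\Aut\LL\le{\rm A}\GamL(1,n)$, or the socle of $\Aut\LL$ is $\PSL(2,q)$ with $q$ odd and $n=q+1$, or this socle is $A_5$, $A_6$, $\PSL(3,2)$ or $\PSL(2,11)$ with $n=5$, $6$, $7$ or $11$, respectively.
\item[(b)] For $q\ne5,7,11$, matrices $(f(x-y))$ and $(f'(x-y))$ in (ii) are equivalent if and only if $f'(gv)=wf(v)w^{-1}$ for some additive automorphism $g$ of $\FF_q$, some unit quaternion $w$ and all $v$.
\item[(c)] For a power $q>5$ of the prime $p$, characters $\lambda,\lambda'$ give equivalent matrices in (iii) if and only if $\lambda'=\lambda^{\pm p^k}$ for some $k$.
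\item[(d)] The eight matrices of Example~\ref{Spor} are pairwise inequivalent.
\end{enumerate}
\end{remark}

\section{Group theoretic background}\label{Background}

Let $\Sp(1)$ be the group of unit quaternions and $\Un(1)=\Sp(1)\cap\CC$. Conjugation on the pure quaternions maps $\Sp(1)$ onto $\SO(3)$ with kernel $\{\pm1\}$. The finite subgroups of $\SO(3)$ are cyclic, dihedral, $A_4$, $S_4$ or $A_5$. An element of $\SO(3)$ that normalizes a finite cyclic subgroup centralizes or inverts it. The only involution in $\Sp(1)$ is $-1$, and a subgroup of $\Un(1)$ of order greater than $2$ has normalizer $\Un(1)\cup\Un(1)j$. Character degrees and Schur multipliers are taken from~\cite{AT}.

The next lemma combines a theorem of Kantor~\cite{Ka} with the classification of the $2$-transitive groups; see \cite{Ca} and \cite[Section~7.7]{DM}.

\begin{lemma}\label{List}
Let $\Gamma$ be $2$-homogeneous on a set $\Omega$ of size $n\ge3$. Then one of the following holds.
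\begin{enumerate}
\item[(a)] $\Gamma=V\rtimes\Gamma_0$ has odd order, $\Omega=V=\FF_q$ with $q\equiv3\pmod4$, and $\Gamma_0\le\GamL(1,q)$. The orbits of $\Gamma_0$ on $\FF_q^*$ are the squares and the nonsquares.
\item[(b)] $\Gamma=V\rtimes\Gamma_0$, where $\Omega=V$ is a vector space over $\FF_p$ and $\Gamma_0\le{\rm GL}(V)$ is transitive on $V\setminus\{0\}$.
\item[(c)] $\Gamma={\rm P}\GamL(2,8)$ and $n=28$.
\item[(d)] The socle $T$ of $\Gamma$ is nonabelian simple and $2$-transitive, and is of one of three types.
\begin{enumerate}
\item[(1)] $T$ is $\PSL(2,q)$ $(q\ge4)$, ${\rm PSU}(3,q)$ $(q\ge3)$, ${\rm Sz}(q)$ $(q\ge8)$ or ${}^2G_2(q)$ $(q\ge27)$. Here $T_x=U\rtimes T_{xy}$, where the $p$-group $U$ is regular on $\Omega\setminus\{x\}$. The group $T_{xy}$ is cyclic and irreducible on $U/\Phi(U)$, which has order $q$, $q^2$, $q$ or $q$, respectively.
\item[(2)] $T=\PSL(s,q)$, $s\ge3$, acts on the points of its projective space.
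\item[(3)] $T$ is $A_n$ $(n\ge6)$, $\Sp(2m,2)$ $(m\ge3)$, $\PSL(2,11)$ $(n=11)$, $A_7$ $(n=15)$, a Mathieu group, ${\rm HS}$ or ${\rm Co}_3$. The socle of $T_x$ is nonabelian simple, has index at most $2$ in $T_x$, and is transitive on $\Omega\setminus\{x\}$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\subsection{Transitive linear groups in odd characteristic}

\begin{lemma}\label{Linear}
Let $V$ be an $\FF_p$-space of odd order $q$, and let $A\le{\rm GL}(V)$ be transitive on $V\setminus\{0\}$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $A\le\GamL(1,q)$, and $A$ has a subgroup $R$ that is regular on $V\setminus\{0\}$. The group $R$ has a unique involution, namely $-1$.
\item[(b)] $-1\in A$, and $-1$ is in the kernel of every homomorphism $A\to\SO(3)$.
\item[(c)] $A\unrhd\SL(s,r)$ in its natural action, where $r^s=q$ and $s\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
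By Hering's theorem (\cite[XII.7.5]{HB}, \cite[Appendix~1]{Li}), either $A\le\GamL(1,q)$, or (c) holds, or $A$ has a normal subgroup $\Sp(2s,r)$, $Q_8$, $Q_8\circ D_8$, $\SL(2,5)$ or $\SL(2,13)$. Each of the last five groups has a center of order $2$ and contains a $Q_8$ with that center. The central involution is $-1$ because $A$ is irreducible. As $\SO(3)$ contains no $Q_8$, we obtain (b).

Let $A\le\GamL(1,q)$. Put $C=A\cap\FF_q^*$, $e=|\FF_q^*:C|$ and $m=|A:C|$. The cyclic group $A/C$ is transitive on the $e$ cosets of $C$ in $\FF_q^*$, and so is its Hall subgroup for the primes dividing $e$. It suffices to treat the preimage of this subgroup. Thus we may assume that $e\mid m$ and that $e$ and $m$ have the same prime divisors. Write $q=r^m$, $\FF_q^*=\langle\omega\rangle$ and $A=\langle C,g\rangle$, where $g(v)=\omega^kv^r$. On exponents, $g$ acts as $z\mapsto k+rz$.

The Hull--Dobell theorem \cite[3.2.1.2, Theorem~A]{Kn} says that this map is a single cycle modulo an integer $l$ if and only if $(k,l)=1$, each prime divisor of $l$ divides $r-1$, and $4\mid r-1$ if $4\mid l$. These conditions hold for $l=e$.

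Suppose that they hold for $l=m$. Then $m$ divides $(r^m-1)/(r-1)$, so $C_1=\langle\omega^m\rangle\le C$ has index $m$ in $\FF_q^*$ and contains $g^m$. Hence $R=\langle C_1,g\rangle$ is transitive of order $q-1$. It has an involution, and any of its involutions is fixed-point-free and so equals $-1$. This is (a).

Otherwise $r\equiv3\pmod4$, $4\mid m$ and $e\equiv2\pmod4$. Using a subscript for $2$-parts, the Sylow $2$-subgroup $P$ of $C$ has order
$$(q-1)_2/2=(r+1)_2\,m_2/2\ge2(r+1)_2.$$
Thus $r\not\equiv\pm1\pmod{|P|}$, and $g$ neither centralizes nor inverts $P$. Therefore no homomorphism $A\to\SO(3)$ is injective on $P$. This is (b).
\end{proof}

\subsection{Basic properties of signature matrices}

A signature matrix $S$ acts on the space $\HH^\Omega$ with standard basis $(e_x)$. An \emph{automorphism} of $S$ is a unitary monomial matrix $g$ commuting with $S$. If $ge_x=e_{gx}c(g,x)$, this means that
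\begin{equation}\label{Eaut}
S_{gx,gy}=c(g,x)\,S_{xy}\,c(g,y)^{-1}.
\end{equation}
Let $\Aut S$ be the group induced on $\Omega$ by the automorphisms, and let $Z$ be the kernel of this action. A Gram matrix determines its vectors up to a unitary map, so $\Aut S=\Aut\LL$. If $S$ is complex, let $\Aut^+S$ be the subgroup induced by complex automorphisms; it is the automorphism group of the corresponding complex line sets. We call $S$ \emph{proper} if it is not equivalent to a complex matrix. If the entries of $S$ commute, then they lie in a conjugate of $\CC$, and $S$ is not proper.

Fix $o\in\Omega$. Conjugating by a diagonal matrix, which is complex if $S$ is, we can \emph{normalize} $S$ so that $S_{oy}=1$ for all $y\ne o$.

\begin{lemma}\label{Kernel}
Let $S$ be normalized.
\begin{enumerate}
\item[(a)] If $S$ is proper, then $Z=\{\pm1\}$.
\item[(b)] If $S$ is complex but not real, then $Z=\Un(1)$ and $|\Aut S:\Aut^+S|\le2$.
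\item[(c)] If $S$ is real, then $\Aut S=\Aut^+S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{Eaut}), $Z$ consists of the unit scalars that commute with all entries of $S$. This determines $Z$. In (b) every automorphism conjugates the scalar $i$ to $\pm i$, and those commuting with $i$ are complex. In (c) we can multiply an automorphism $g$ by a scalar so that $c(g,o)=1$, and then $g$ is real by (\ref{Eaut}).
\end{proof}

Let $G$ act $2$-transitively on $\Omega$. Fix distinct $x,y\in\Omega$ and an element $t$ interchanging them. Put $H=G_x$ and $K=G_{xy}$, and choose $g_z\in G$ with $g_zx=z$ for each $z\in\Omega$. Call $(\rho,\tau)$ an \emph{admissible pair} if $\rho\colon H\to\Sp(1)$ is a homomorphism, $\tau\in\Sp(1)$, and
\begin{equation}\label{Epair}
\tau\rho(k)\tau^{-1}=\rho(tkt^{-1})\quad(k\in K),\qquad \tau^2=\rho(t^2).
\end{equation}
The following lemma takes the place of the induced characters used in~\cite{DK}.

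\begin{lemma}\label{Pair}
For an admissible pair, put $\varphi=0$ on $H$ and $\varphi(hth')=\rho(h)\tau\rho(h')$ for $h,h'\in H$. Then $(\varphi(g_z^{-1}g_{z'}))_{z,z'\in\Omega}$ is a signature matrix on which $G$ acts by automorphisms.

Conversely, let $G$ be a $2$-transitive group of automorphisms of $S$. Then $\rho(h)=c(h,x)$ and $\tau=\langle e_x,Ste_x\rangle$ form an admissible pair whose matrix is equivalent to $S$. If $S$ is proper, then $\langle\rho(H),\tau\rangle$ is nonabelian.
\end{lemma}

\begin{proof}
We have $G=H\cup HtH$. If $hth'=t$, then $h'\in K$ and $h=th'^{-1}t^{-1}$, so $\varphi$ is well defined by the first condition in (\ref{Epair}). The second gives $\varphi(g^{-1})=\overline{\varphi(g)}$. Equation (\ref{Eaut}) holds with $c(g,z)=\rho(g_{gz}^{-1}gg_z)$.

For the converse put $\varphi(g)=\langle e_x,Sge_x\rangle$. Then $\varphi(hgh')=\rho(h)\varphi(g)\rho(h')$ and $\varphi(g^{-1})=\overline{\varphi(g)}$. Applying $\varphi$ to $tk=(tkt^{-1})t$ and to $t=t^{-1}t^2$ gives (\ref{Epair}). In the basis $(g_ze_x)$ the entries of $S$ are $\varphi(g_z^{-1}g_{z'})$, and the nonzero ones lie in $\langle\rho(H),\tau\rangle$.
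\end{proof}

Finally, let $G$ be a group of automorphisms of $S$ inducing an affine group $V\rtimes\Gamma_0$ on $\Omega=V$, and put $\rho(h)=c(h,0)$ for $h\in G_0$. Suppose that each $v\in V$ has been lifted to $\hat v\in G$ in such a way that $\widehat{-v}=\hat v^{-1}$ and $h\hat vh^{-1}=\widehat{hv}$ for $h\in G_0$. Then $f(v)=\langle\hat ve_0,Se_0\rangle$ satisfies
\begin{equation}\label{Ef}
f(-v)=\overline{f(v)},\qquad f(hv)=\rho(h)f(v)\rho(h)^{-1}.
\end{equation}
If $v\mapsto\hat v$ is a homomorphism, then $S_{xy}=f(x-y)$ in the basis $(\hat ve_0)$.

\section{Examples of $2$-homogeneous line sets}\label{Examples}

\begin{example}[for Theorem~\ref{Main}(ii)]\label{Near}
Put $\chi(0)=\psi(0)=0$, $B_\chi=(\chi(x-y))$ and $B_\psi=(\psi(x-y))$. Then
$$S=a(J-I)+M,\qquad M=bB_\chi i+cB_\psi j.$$
This is a signature matrix because $b\chi$ and $\psi$ are odd functions. It is invariant under translations. Let $h\in R$, and assume that $\chi(h(1))=1$ if $b\ne0$. Choose $w\in\Un(1)$ with $w^2=\psi(h)$. Then $S_{hx,hy}=wS_{xy}w^{-1}$. Hence $\Aut S$ is $2$-homogeneous, and it is $2$-transitive if $b=0$.

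The matrix $B_\psi B_\psi^*$ is invariant under the $2$-transitive group $\FF_q\rtimes R$. Its diagonal entries are $q-1$ and its row sums are $0$, so it equals $qI-J$. The same holds for $B_\chi$. Since $B_\chi$ is real and commutes with $B_\psi$, the mixed terms in $M^2$ cancel, and $M^2=(1-a^2)(qI-J)$. Moreover $MJ=0$ and $M$ has trace $0$. So the eigenvalues of $S$ are
$$(q-1)a\quad\text{(once)},\qquad -a\pm\sqrt{q(1-a^2)}\quad\text{(each $(q-1)/2$ times)}.$$
For $a\ne\pm1$ it follows that $d\ge(q-1)/2$. Tight sets then arise exactly for $a=\pm1/\sqrt{q+1}$, and they have $d=(q\pm1)/2$.
\end{example}

\begin{example}[for Theorem~\ref{Main}(iii)]\label{Line}
Let $g\in\SL(2,q)$ and write $gw_x=\alpha(g,x)w_{gx}$. As $jz=\bar zj$ for $z\in\CC$, equation (\ref{Eaut}) holds with $c(g,x)=\bar\lambda(\alpha(g,x))$. Thus $\PSL(2,q)\le\Aut S$. For fixed $x\ne z$, the quotient $\det(w_x,w_y)/\det(w_z,w_y)$ runs once through $\FF_q^*$ as $y$ runs through the other points. Hence $S^2=qI$, and we obtain a tight set with $d=(q+1)/2$.

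Choose the vectors $w_\infty=(0,-1)$ and $w_x=(1,x)$ for $x\in\FF_q$. Normalizing at $\infty$ gives the entries $\bar\lambda(y-x)j$. So $S$ is proper exactly when $\lambda$ is not real.
\end{example}

\begin{example}[for Theorem~\ref{Main}(iv)]\label{Poly}
Identify $\RR^3$ with the pure quaternions, and inscribe all polyhedra in the unit sphere.
\begin{itemize}
\item For $n=4$, let the $p_x$ be the vertices of a regular tetrahedron, and put $u_{xy}=(p_x\times p_y)/|p_x\times p_y|$.
\item For $n=5$, let $\Omega$ be an orbit of five regular tetrahedra inscribed in a regular dodecahedron under its rotation group. Let $u_{xy}$ be the unique vertex of $x$ whose negative is a vertex of $y$.
\item For $n=6$, let $\Omega$ consist of the axes through opposite vertices of a regular icosahedron. Put $u_{xy}=(p\times p')/|p\times p'|$, where $p\in x$ and $p'\in y$ are unit vectors forming an acute angle.
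\end{itemize}
Let $G<\Sp(1)$ be the corresponding binary tetrahedral or binary icosahedral group. It is $2$-transitive on $\Omega$, and $u_{yx}=-u_{xy}$ and $u_{gx,gy}=gu_{xy}g^{-1}$. So $S$ is a signature matrix satisfying (\ref{Eaut}) with $c(g,x)=g$.

The matrix $M=(u_{xy})$, with zero diagonal, has row sums $0$. As a complex $G$-module, the orthogonal complement of the constant vectors is $3\otimes2=2+2'+2''$, $4\otimes2=2'+6$ or $5\otimes2=4+6$. Over $\HH$ it is the sum of two inequivalent irreducible modules, of dimensions $(m_1,m_2)=(1,2)$, $(1,3)$ or $(2,3)$. On these $M$ acts by real scalars $\kappa_1,\kappa_2$ of opposite signs. Thus $S$ has the eigenvalues
$$(n-1)\cos\theta,\qquad\kappa_1\sin\theta-\cos\theta,\qquad\kappa_2\sin\theta-\cos\theta$$
with multiplicities $1,m_1,m_2$. Any two of them coincide for a suitable $\theta$, and $\theta+\pi$ gives $-S$. Hence there are tight sets in this family for every $d$ with $1<d<n-1$.
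\end{example}

\begin{example}[the exceptional matrices]\label{Spor}
Let $n=7$ or $11$, and let $G=\SL(2,n)$ act $2$-transitively on $n$ points. Then $H$ is binary octahedral or binary icosahedral, and has exactly two embeddings $\rho$ into $\Sp(1)$ up to conjugacy. The group $K$ is dicyclic of order $8$ or $12$ and has just one such embedding. The group $K\langle t\rangle$ is dicyclic of order $16$ or $24$, so $\rho|_K$ extends to an embedding $\varepsilon$ of $K\langle t\rangle$. Since $\rho(K)$ is nonabelian, the solutions of (\ref{Epair}) are exactly $\tau=\pm\varepsilon(t)$. Lemma~\ref{Pair} now gives four matrices for each $n$.

If $M$ is a Hermitian matrix commuting with $G$, then its diagonal is constant, and $M_{xy}S_{xy}^{-1}$ commutes with $\rho(K)$ and so is real. Hence $M$ is a real linear combination of $I$ and $S$. Taking $M=S^2$ shows that $S$ has two eigenvalues. The central involution of $G$ acts as $-1$, and the faithful irreducible characters of $G$ have degrees $n-1$, $n+1$ and $(n+1)/2$, the last being non-real. So each eigenspace has complex dimension at least $n-1$. We obtain tight sets with
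$$(n,d)=(7,3),\ (7,4),\ (11,5),\ (11,6).$$
These matrices are proper. Otherwise the simple group $\PSL(2,n)$ would lie in $\Aut^+S$ by Lemma~\ref{Kernel}, whereas no prime $n$ occurs in \cite[Theorem~1.3]{IM}.
\end{example}

\section{Proof of Theorem~\ref{Main} and automorphism groups}\label{Proof}

In this section $S$ is a signature matrix of size $n\ge3$ such that $\Aut S$ is $2$-homogeneous. We first deal with complex matrices.

\begin{lemma}\label{Complex}
Let $S$ be complex, and assume that $\Aut^+S$ is not $2$-transitive. Then $n=q\equiv3\pmod4$, and a complex monomial matrix transforms $S$ into a matrix with $S_{xy}=a+b\chi(x-y)i$.
\end{lemma}

\begin{proof}
If $n=3$, we can make $S_{10}$, $S_{21}$ and $S_{02}$ all equal to a cube root of their product. So let $n>3$. Normalize $S$, and put $\Gamma=\Aut S$ and $\Gamma^+=\Aut^+S$.

In both cases below, $\Gamma^+$ has a regular normal elementary abelian $p$-subgroup $V$ with $p$ odd. The complex automorphisms lying over $V$ form a central extension of $V$ by $\Un(1)$, whose commutators lie in the group $Z_p$ of $p$-th roots of unity. Its elements of order dividing $p$ therefore form a characteristic subgroup $P$ with $P/Z_p=V$.

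\smallskip
{\sc Case 1: $\Gamma^+$ is $2$-homogeneous.} Then $\Gamma^+$ is as in Lemma~\ref{List}(a), so $\dim_{\FF_p}V$ is odd. The commutator form on $V$ is alternating and hence has a nonzero radical. As $\Gamma_0^+$ is irreducible, $P$ is abelian. The normal $p'$-subgroup $C=\Gamma_0^+\cap\FF_q^*$ of $\Gamma_0^+$ is nontrivial, since $(q-1)/2>|\Aut\FF_q|$, and it fixes no nonzero vector. So $P=Z_p\times[P,C]$, and $[P,C]$ is a $\Gamma_0^+$-invariant lifting of $V$. Now $S_{xy}=f(x-y)$. By (\ref{Ef}), $f$ has a constant value on the squares and the conjugate value on the nonsquares, as required.

\smallskip
{\sc Case 2: $\Gamma^+$ is not $2$-homogeneous.} We derive a contradiction. By Lemma~\ref{Kernel}, $Z=\Un(1)$ and $|\Gamma:\Gamma^+|=2$. The groups in Lemma~\ref{List}(a,c) have no subgroup of index $2$, and in (d) such a subgroup is $2$-transitive. So $\Gamma=V\rtimes\Gamma_0$ is as in (b), and $V\le\Gamma^+$. The group $\Gamma_0^+$ has two orbits of equal size on $V\setminus\{0\}$, so $p$ is odd. Lemma~\ref{Linear}(c) cannot hold for $\Gamma_0$, because $\SL(s,r)$ is perfect and transitive. Hence $-1\in\Gamma_0$. In fact $-1\in\Gamma_0^+$, since $\Gamma^+$ is not $2$-homogeneous.

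Let $G$ be the group of all automorphisms of $S$. There is a unique $z\in G$ that lies over $-1\in\Gamma_0^+$ and fixes $e_0$. It is complex, and by uniqueness it is an involution in the center of $G_0$. Since $p$ is odd, each $v\in V$ has a unique preimage $\hat v\in P$ inverted by $z$. Thus (\ref{Ef}) applies. Taking $h=z$ shows that $f$ is real, and then $f$ has a constant value $\pm1$ on $V\setminus\{0\}$.

Write $\hat y^{-1}\hat x=\omega(x,y)\,\widehat{x-y}$ with $\omega(x,y)\in Z_p$. Conjugating by $z$ gives $\omega(x,y)^2=\hat y\hat x^{-1}\hat y^{-1}\hat x$. So $\omega$ is an alternating bilinear form. Its radical is $\Gamma_0$-invariant, so it is trivial or nondegenerate. In either case its isometry group is transitive on $V\setminus\{0\}$. In the basis $(\hat ve_0)$ we have $S_{xy}=\pm\overline{\omega(x,y)}$ with a constant sign, so this isometry group lies in $\Gamma^+$. Hence $\Gamma^+$ is $2$-transitive, a contradiction.
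\end{proof}

In Lemmas~\ref{Odd}--\ref{Faithful}, $S$ is proper, $\Gamma$ is any $2$-homogeneous subgroup of $\Aut S$, and $G$ is the group of automorphisms lying over $\Gamma$. By Lemma~\ref{Kernel}, $G/\{\pm1\}=\Gamma$. Let $H=G_x$ and $\rho(h)=c(h,x)$. Then $\rho$ induces a homomorphism $\sigma\colon\Gamma_x\to\SO(3)$. Conjugating $S$ by a scalar conjugates $\rho$ and $\tau$ by that scalar, and we shall do this freely.

\begin{lemma}\label{Odd}
If $\Gamma$ is affine of odd degree $q$, then $\Gamma\le{\rm A}\GamL(1,q)$ and {\rm(ii)} of Theorem~\ref{Main} holds. If $\Gamma$ is $2$-transitive, we can take $b=0$.
\end{lemma}

\begin{proof}
The preimage of $V$ in $G$ has a unique subgroup of order $q$. So $S_{xy}=f(x-y)$, with $f$ as in (\ref{Ef}). The real part of $f$ is a constant $a$ on $V\setminus\{0\}$. The pure part $u$ satisfies
$$u(-v)=-u(v),\qquad u(hv)=\sigma(h)u(v)\quad(h\in\Gamma_0).$$
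Since $S$ is not real, $u(v)\ne0$ for all $v\ne0$.

Let $\Gamma$ be $2$-transitive, and apply Lemma~\ref{Linear} to $\Gamma_0$. Case (b) would give $u(-v)=u(v)$. So would case (c), because $\SL(s,r)$ is transitive and has no nontrivial homomorphism to $\SO(3)$. Thus $\Gamma_0\le\GamL(1,q)$ contains a regular subgroup $R$. The rotation $\sigma(-1)$ negates every $u(v)$. It is therefore a half-turn, and we may assume that its axis is $\RR i$. Then every $u(v)$ lies in $\CC j$.

Let $h\in R$. As $\sigma(h)$ commutes with $\sigma(-1)$, it is a rotation about $\RR i$ or a half-turn about a perpendicular axis. In the second case $h$ has even order, so $-1\in\langle h\rangle$ and $\sigma(-1)\in\langle\sigma(h)\rangle$, which is false. Hence $\sigma(h)$ multiplies $\CC j$ on the left by some $\psi(h)\in\Un(1)$, and $\psi$ is an odd character of $R$. After conjugating by an element of $\Un(1)$ we have $u(1)=cj$ with $c$ real. Then $f=a+c\psi j$.

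Now let $\Gamma$ be as in Lemma~\ref{List}(a). The transitive group $A=\langle-1\rangle\times\Gamma_0\le\GamL(1,q)$ satisfies neither (b) nor (c) of Lemma~\ref{Linear}. So it has a regular subgroup $R=\langle-1\rangle\times R_0$, where $R_0\le\Gamma_0$ is regular on the squares. The group $\sigma(R_0)$ has odd order and hence is cyclic. We may assume that it fixes $i$ and that $u(1)=bi+cj$ with $b,c$ real. It acts on $\CC j$ through a character $\psi$ of $R_0$, which we extend to $R$ by $\psi(-1)=-1$. Then $f=a+b\chi i+c\psi j$.
\end{proof}

\begin{lemma}\label{Even}
If $\Gamma$ is affine of even degree, then $n=4$ and {\rm(iv)} of Theorem~\ref{Main} holds. Case {\rm(c)} of Lemma~\ref{List} does not occur.
\end{lemma}

\begin{proof}
Let $E$ be the preimage of $V$ in $G$. By $2$-transitivity, all elements of $E\setminus\{\pm1\}$ have the same square. If this square is $1$, then $E$ is elementary abelian. A complement to $\{\pm1\}$ then gives a basis in which $S_{xy}$ depends only on $x+y$. So $S$ is symmetric and Hermitian, hence real, a contradiction.

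Thus $E$ has exponent $4$ and a unique involution, so $E\simeq Q_8$ and $n=4$. We may assume that $\Gamma=A_4$, so that $G\simeq\SL(2,3)$ and $|H|=6$. By Lemma~\ref{Pair}, $\rho(H)\ne\{\pm1\}$, so $\rho$ is injective. We can therefore identify $G$ with the group in Example~\ref{Poly} in such a way that $\rho$ is the inclusion. We have $\tau^2=t^2=-1$, so $\tau$ is pure. Conjugation by the centralizer of $H$ rotates $\tau$ about $p_x$, and so we may assume that $\tau$ lies in the plane spanned by $p_x$ and $p_y$.

The matrix of Example~\ref{Poly} has the admissible pair $(\rho,(\cos\theta+u_{xy}\sin\theta)t)$. Here $t$ is a multiple of $p_x+p_y$, and $u_{xy}$ is normal to the above plane. So the second component runs through all unit vectors of the plane, and (iv) follows from Lemma~\ref{Pair}.

Let $\Gamma={\rm P}\GamL(2,8)$. The subgroup $\PSL(2,8)$ has index $3$ and trivial Schur multiplier, so $G\simeq\{\pm1\}\times\Gamma$. Apply Lemma~\ref{Pair} to the factor $\Gamma$, with $t$ an involution. Then $\tau=\pm1$. Also $|\Gamma_x|=54$ is not divisible by $4$, so $\rho(\Gamma_x)$ is cyclic. Hence $S$ is not proper, a contradiction.
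\end{proof}

It remains to consider a simple group $\Gamma=T$ from Lemma~\ref{List}(d). For $z\in\Omega$ let $N_z\unlhd T_z$ consist of the elements whose preimages $g$ satisfy $c(g,z)=\pm1$. These groups are conjugate, and $N_x=\ker\sigma$. By (\ref{Eaut}),
\begin{equation}\label{Eclosed}
N_x\cap T_z=N_z\cap T_x .
\end{equation}

\begin{lemma}\label{Cases}
One of the following holds.
\begin{enumerate}
\item[(a)] $T_x/N_x$ is cyclic, and $N_x$ is transitive on $\Omega\setminus\{x\}$.
\item[(b)] $N_x=1$, and $(T,n)$ is $(A_5,5)$, $(A_5,6)$, $(A_6,6)$, $(\PSL(3,2),7)$ or $(\PSL(2,11),11)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We go through the three types in Lemma~\ref{List}(d).

(1) If $U\le N_x$, then (a) holds. Otherwise $U\cap N_x\le\Phi(U)$ by irreducibility, so $\sigma(U)$ has Frattini quotient $U/\Phi(U)$. As $\sigma(U)$ is cyclic or a dihedral $2$-group, this quotient has prime order or order $4$. Hence $T=\PSL(2,q)$, with $q$ prime or $q=4$. If $q$ is prime, then $T_{xy}$ induces a group of order $(q-1)/2$ on $\sigma(U)$, so $q=5$. For $q=4,5$ the only minimal normal subgroup of $T_x$ is $U$, and (b) holds.

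(2) The elations with center $x$ form the only minimal normal subgroup of $T_x$; it is elementary abelian of order $q^{s-1}$. If $N_x=1$, then $q^{s-1}=4$ and (b) holds. Otherwise each $N_z$ contains the elations with center $z$. By (\ref{Eclosed}), $N_x$ then contains all elations fixing $x$. These generate the image in $T$ of the stabilizer in $\SL(s,q)$ of a vector spanning $x$. So (a) holds.

(3) If $N_x\ne1$, then $N_x$ contains the socle of $T_x$ and (a) holds. Otherwise $T_x\simeq A_5$, and $(T,n)=(A_6,6)$ or $(\PSL(2,11),11)$.
\end{proof}

\begin{lemma}\label{Cyclic}
In case {\rm(a)} of Lemma~\ref{Cases}, $T=\PSL(2,q)$ with $q$ odd, $n=q+1$, and {\rm(iii)} of Theorem~\ref{Main} holds.
\end{lemma}

\begin{proof}
We may assume that $\rho(H)\le\Un(1)$. Since $N_x$ is transitive on $\Omega\setminus\{x\}$, we have $\rho(K)=\rho(H)$. So $\tau$ normalizes $\rho(H)$ by (\ref{Epair}), but it does not centralize $\rho(H)$ by Lemma~\ref{Pair}. Hence $\tau\in\Un(1)j$, and $\rho(t^2)=\tau^2=-1$.

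This holds for every choice of $t$, so no involution of $G$ interchanges two points of $\Omega$. Thus $-1$ is the only involution of $G$. Consequently $T$ has dihedral Sylow $2$-subgroups, and by Gorenstein and Walter~\cite{GW} it is isomorphic to $A_7$ or to $\PSL(2,q)$ with $q\ge5$ odd. Moreover $\ker\rho$ has odd order, so $T_x$ has cyclic Sylow $2$-subgroups. Apart from the natural actions of the groups $\PSL(2,q)$, the actions of these groups in Lemma~\ref{List} have point stabilizers $A_4$, $S_4$, $A_5$, $A_6$ or $\PSL(3,2)$. So $T=\PSL(2,q)$ acts naturally. The extension $G$ is nonsplit, and hence $G=\SL(2,q)$.

Take $H$ to be the upper triangular group and $t=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The unipotent elements of $H$ lie in $H'$. So $\rho(h)=\bar\lambda(h_{11})$ for a character $\lambda$ of $\FF_q^*$ with $\lambda(-1)=-1$. After conjugating by an element of $\Un(1)$ we have $\tau=j$. If $g=hth'$, then $g_{21}=h'_{11}/h_{11}$, and so $\varphi(g)=\lambda(g_{21})j$. Let $w_z$ be the first column of $g_z$. The lower left entry of $g_z^{-1}g_{z'}$ is $\det(w_z,w_{z'})$, so Lemma~\ref{Pair} gives (iii).
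\end{proof}

\begin{lemma}\label{Faithful}
In case {\rm(b)} of Lemma~\ref{Cases}, either {\rm(iv)} of Theorem~\ref{Main} holds or $S$ is equivalent to a matrix of Example~\ref{Spor}.
\end{lemma}

\begin{proof}
If $T=A_6$, we replace it by a $2$-transitive subgroup $A_5$. Since $\rho$ is injective, $H$ has a unique involution. As $|T_x|$ is even, $G$ is nonsplit, and so it is $\SL(2,5)$, $\SL(2,7)$ or $\SL(2,11)$. For the last two groups, all admissible pairs with $\rho$ injective were found in Example~\ref{Spor}.

Let $G=\SL(2,5)$. If $n=5$, then $H\simeq\SL(2,3)$ has one embedding into $\Sp(1)$ up to conjugacy. If $n=6$, then $H$ is dicyclic of order $20$ and has two. They are distinguished by the real part of the image of an element of order $5$, and so are the two embeddings of $G$. In both cases we can therefore identify $G$ and $\Omega$ with those of Example~\ref{Poly} so that $\rho$ is the inclusion.

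In the basis formed by the scalar multiples $(g_ze_x)g_z^{-1}$ we have $c(g,z)=g$ for all $g$ and $z$. By (\ref{Eaut}), the pure part of $S_{xy}$ is fixed by $K$. Since $K$ induces a nontrivial rotation group with axis $\RR u_{xy}$, we get $S_{xy}=\cos\theta+u_{xy}\sin\theta$. By $2$-transitivity this holds for all pairs with the same $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main} and Corollaries~\ref{CorC} and~\ref{CorT}]
The listed matrices have the asserted symmetries by Section~\ref{Examples}.

If $S$ is complex, then by Lemma~\ref{Complex} either (i) holds or $S_{xy}=a+b\chi(x-y)i$. In the latter case conjugation by a scalar replaces $i$ by $j$, which gives a matrix in (ii) with $\psi=\chi$ and without an $i$-term.

If $S$ is proper, apply Lemmas~\ref{Odd}--\ref{Faithful} to $\Aut S$, or to its socle if this is nonabelian. They give (ii), (iii), (iv) or Example~\ref{Spor}, with $b=0$ in (ii) when $\Aut S$ is $2$-transitive. The groups in Example~\ref{Spor} contain affine $2$-homogeneous subgroups of orders $21$ and $55$. So those eight matrices also occur in (ii), by Lemma~\ref{Odd}. This proves the theorem.

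An antiunitary symmetry of a complex line set gives an automorphism of $S$ with entries in $\Un(1)j$. So the first assertion of Corollary~\ref{CorC} is Lemma~\ref{Complex}. If the set is tight and $1<d<n-1$, then $a=\pm1/\sqrt{q+1}$ by Example~\ref{Near}, and $x\mapsto-x$ changes the sign of $b$. The inner products in the Paley frame are the quadratic Gauss periods $(-1\pm\chi(x-y)\sqrt q\,i)/2$, and passing to the Naimark complement replaces $S$ by $-S$. This proves the second assertion.

Corollary~\ref{CorT} follows from the eigenvalues in Section~\ref{Examples}, since $(n,d)=(q+1,(q+1)/2)$ occurs in \cite[Theorem~1.3]{IM} for every odd prime power $q$.
\end{proof}

\subsection{Automorphism groups}

\begin{proof}[Proof of Remark~\ref{AutRem}]
Part (a) follows from Lemmas~\ref{Odd}--\ref{Cyclic}.

In (b), part (a) shows that the translation group is the socle of both automorphism groups. So an equivalence normalizes the group of translation matrices. After composing with a translation, it sends $e_0$ to some $e_0w$, and hence $e_v$ to $e_{gv}w$ with $g$ additive. This is the stated condition, and the converse is clear.

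In (c) and (d), part (a) shows that both automorphism groups have the socle $T=G/\{\pm1\}$, where $G=\SL(2,q)$ or $\SL(2,n)$. So an equivalence induces a permutation normalizing $T$. A diagonal equivalence induces the identity on $T$, and hence on the perfect group $G$; it therefore conjugates one homomorphism $\rho$ to the other.

In (c), the normalizer of $T$ is ${\rm P}\GamL(2,q)$. Elements of ${\rm GL}(2,q)$ change $S$ only by a diagonal equivalence, and field automorphisms replace $\lambda$ by its powers $\lambda^{p^k}$. Two characters are conjugate in $\Sp(1)$ exactly when they are equal or inverse, and conjugating $S$ by $j$ inverts $\lambda$. This proves (c).

In (d), $T$ is its own normalizer in the symmetric group, so different classes of $\rho$ give inequivalent matrices. Finally, the positive eigenvalues of $S$ and $-S$ have different multiplicities.
\end{proof}

\section{The octonion plane}\label{Octonions}

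Let $\Alb$ be the $27$-dimensional Jordan algebra of Hermitian $3\times3$ octonion matrices, and let $\Alb_0$ be its subspace of trace $0$. The \emph{points} of $\mathbb{OP}^2$ are the idempotents of trace $1$. The isometry group of $\mathbb{OP}^2$ is the compact group $F_4=\Aut\Alb$. A finite set of points is \emph{tight} if its sum is a scalar. We use the following known facts; see \cite{Ad,FK} for (F1), (F2), and \cite{Ad,Car,CW,Gr} for (F3), (F4).

\begin{enumerate}
\item[(F1)] A nonscalar element of $\Alb$ has a point among its spectral idempotents. So a subgroup of $F_4$ fixes a point if and only if it fixes a nonzero vector of $\Alb_0$.

\item[(F2)] The stabilizer of a point $e$ is ${\rm Spin}(9)$, with irreducible summands of dimensions $1,1,9,16$ in $\Alb$. The points orthogonal to $e$ span a submodule of type $1+9$. Any two points are orthogonal to a common point.

\item[(F3)] On $\Alb_0$, an involution has trace $2$ or $-6$, and an element of order $3$ has trace $8$ or $-1$.

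\item[(F4)] Any two commuting elements lie in a maximal torus $\TT$. The fixed space of $\TT$ is spanned by three orthogonal points, and its nonzero weights on $\Alb$ are the $24$ short roots. Its cocharacter lattice can be identified with the ring $X$ of Hurwitz quaternions. The Weyl group $W=N(\TT)/\TT$ is the isometry group of $X$ and controls conjugacy in $\TT$. Element orders in $W$ divide $8$ or $12$. The elements of order $12$ form one class; each has characteristic polynomial $x^4-x^2+1$ and generates its own centralizer.

\item[(F5)] There is exactly one class of elementary abelian subgroups of order $27$ that lie in no torus. Their normalizers are $3^3\rtimes\SL(3,3)$ \cite{Gr}.

\item[(F6)] There is exactly one class of subgroups $\PSL(2,17)$ that fix no nonzero vector of $\Alb_0$. They have irreducible summands of dimensions $9$ and $17$. See \cite{CW} and \cite[Section~4.4.4]{Cr}; the count of classes given there passes to characteristic $0$ by Larsen's appendix to~\cite{GR}.
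\end{enumerate}

By (F4), the fixed algebra of a cyclic group has rank $3$ and so is spanned by points. If it has dimension $3$, it contains exactly three points. A $2$-dimensional subalgebra containing $1$ contains exactly one point.

Let $\LL$ be a $2$-homogeneous set of $n>10$ points, and let $\Gamma$ be its stabilizer in $F_4$. Its Gram matrix is $(1-\alpha)I+\alpha J$ with $0<\alpha<1$. So $\LL$ is linearly independent and $n\le27$. The differences of the points of $\LL$ span the deleted permutation module $D\le\Alb_0$. It has dimension $n-1$ and is irreducible over $\RR$ for every $2$-homogeneous subgroup of $\Gamma$.

\begin{lemma}\label{NoFix}
The group $\Gamma$ is faithful on $\LL$, and no $2$-homogeneous subgroup of $\Gamma$ fixes a point. In particular, $\LL$ is tight.
\end{lemma}

\begin{proof}
By (F2), no point is orthogonal to all of $\LL$. The subalgebra generated by $\LL$ is simple, because the members of $\LL$ are mutually nonorthogonal primitive idempotents. So it has rank $3$. Its dimension exceeds $10$, so it is $\Alb$ or the algebra of Hermitian $3\times3$ matrices over $\HH$. In the latter case $\LL$ is a $2$-homogeneous set of lines in $\HH^3$. But a set of complex equiangular lines with $d=3$ has $n\le9$, and the other sets in Theorem~\ref{Main} with $d=3$ have $n\le7$ by Section~\ref{Examples}. Hence $\LL$ generates $\Alb$, and $\Gamma$ is faithful.

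Suppose that a $2$-homogeneous subgroup fixes a point $e$. As $\dim D\ge10$, the module $D$ is orthogonal to the submodule $1+9$ in (F2). A point orthogonal to $e$ and to one member of $\LL$ is then orthogonal to all of $\LL$, a contradiction. By (F1), the sum of $\LL$ is a scalar.
\end{proof}

\begin{lemma}\label{Sizes}
Either $\Gamma$ is affine and $n\in\{13,25,27\}$, or $\Gamma$ has socle $\PSL(2,17)$ and $n=18$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{List}, with $11\le n\le27$. If $F_4$ contains a Frobenius group $p{:}m$ with $p$ prime, then by (F4) $W$ has an element of order divisible by $m$. So $F_4$ contains none of $11{:}5$, $17{:}16$, $19{:}9$, $23{:}11$. This excludes the affine groups of degrees $11$, $17$, $19$, $23$, the groups $A_n$, the Mathieu groups, and $\PSL(2,q)$ for $q=11,19,23$.

Suppose that $\Gamma$ has an elementary abelian subgroup of order $16$ whose involutions are conjugate in $\Gamma$. By (F3), its fixed space in $\Alb_0$ has dimension $(26+30)/16$ or $(26-90)/16$, which is impossible. This excludes the affine groups of degree $16$, as well as $\PSL(2,16)$ and $\PSL(3,4)$.

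In the remaining cases to be excluded, $\Gamma$ has a $2$-transitive subgroup $\PSL(3,3)$, $\PSL(2,13)$, $A_7$ or $\PSL(2,25)$, with $n=13$, $14$, $15$ or $26$. For this subgroup write $\Alb_0=D\oplus Y$. Then $\dim Y=27-n$, and $Y$ has no trivial constituent by Lemma~\ref{NoFix}. This rules out $\PSL(2,25)$. It also rules out $\PSL(3,3)$, whose only nontrivial character degrees up to $14$ are $12$ and $13$. For $\PSL(2,13)$ the available degrees are $7$, $12$ and $13$, so $Y\simeq D$, and an element of order $3$ has trace $1+1$ on $\Alb_0$. For $A_7$ they are $6$ and $10$, so $Y=6+6$. An involution fixes at least $3$ of the $15$ points, and so has trace at least $2+2+2$. Both cases contradict (F3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Oct}]
We construct and count the sets of each size. The following observation gives existence for $n\ge18$. Let $\Delta<F_4$ have a faithful $2$-homogeneous action of degree $n\ge18$, with point stabilizer $\Delta_0$, whose deleted permutation module occurs in $\Alb_0$. By (F2), $\Delta$ fixes no point, and by (F1), $\Delta_0$ fixes one. As $\Delta_0$ is maximal, every point fixed by $\Delta_0$ has a $2$-homogeneous orbit of size $n$.

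\smallskip
{\sc Case $n=18$.} By Lemma~\ref{NoFix} and (F6), there is one class of groups $\Delta=\PSL(2,17)$ to consider, and $\Alb=1+9+17$. The fixed algebra of $\Delta_0$ has dimension $2$. So there is exactly one set.

\smallskip
{\sc Case $n=27$.} Here $\Gamma$ contains a $2$-homogeneous Frobenius group $\Delta=V\rtimes C$ with $|C|=13$. The only faithful real irreducible module of such a group has dimension $26$, and so it is $\Alb_0$. Thus $V$ lies in no torus. By (F5) and Sylow's theorem, $\Delta$ exists and is unique up to conjugacy, and some $g$ of order $3$ normalizes $V$ and acts nontrivially on $C$. The fixed algebra of $C$ has dimension $3$. Since $g$ fixes no nontrivial character of $C$, its trace on $\Alb$ is the number of points it fixes in this algebra, which is $0$ or $3$. By (F3) it is $0$. So $g$ permutes the three resulting orbits of $\Delta$ transitively, and there is exactly one set.

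\smallskip
For $n=13$ and $25$ we need two remarks. First, let $V\rtimes\Delta_0<F_4$ be an affine $2$-transitive group of degree $n$. We may assume that $V\le\TT$. The primes $5$ and $13$ are good for $F_4$, so the roots that are trivial on $V$ form a proper parabolic subsystem, of size $0$, $2$, $4$, $6$, $8$ or $18$. There are $48$ roots, and the nontrivial characters of $V$ have equal multiplicities in the Lie algebra. So this size is divisible by $12$, and it is $0$. Hence $\TT$ is the identity component of the centralizer of $V$. It follows that $N(V)\le N(\TT)$ and that $\Delta_0$ embeds in $W$.

Second, let $w\in W$ satisfy $\det(1-w)=1$, so that $1-w$ is an automorphism of $\TT$. Then the preimages $\hat w$ of $w$ have the same order as $w$ and are conjugate under $\TT$. By the Frattini argument,
\begin{equation}\label{Elift}
N_{N(\TT)}(\langle\hat w\rangle)\ \text{ maps isomorphically onto }\ N_W(\langle w\rangle).
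\end{equation}
This applies to left or right multiplication by a unit of order $6$ of $X$. It also applies to the element $\gamma\colon v\mapsto\omega vi$ of order $12$, where $\omega=(-1+i+j+k)/2$. By (F4), $N_W(\langle\gamma\rangle)$ has order $48$ and induces all automorphisms of $\langle\gamma\rangle$.

\smallskip
{\sc Case $n=13$.} Here $\Gamma={\rm AGL}(1,13)$, and we may assume that $\Gamma=V\rtimes\langle\hat\gamma\rangle$, where $V$ is one of the four eigenspaces of $\gamma$ on $X/13X\le\TT$. Conversely, each eigenspace gives such a group. The group $N_W(\langle\gamma\rangle)/\langle\gamma\rangle$ permutes the eigenspaces regularly. So $\Gamma$ is unique up to conjugacy, and by (\ref{Elift}) it is its own normalizer.

As a $\Gamma$-module, $\Alb$ is the sum of the fixed space of $\TT$ and two copies of the irreducible module of dimension $12$. In each copy $\hat\gamma$ has a $1$-dimensional fixed space. So some point fixed by $\hat\gamma$ is not fixed by $V$, and it has an orbit of size $13$. By Lemma~\ref{NoFix}, $\Gamma$ fixes no point. Thus the fixed algebra of $\hat\gamma$ has dimension $3$, and $\Gamma$ has exactly three orbits of size $13$. Each has full stabilizer $\Gamma$ by Lemma~\ref{Sizes}. An isometry between two of them would normalize $\Gamma$, so there are exactly three sets.

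\smallskip
{\sc Case $n=25$.} The group $\Gamma_0\le{\rm GL}(2,5)$ has order prime to $5$ and no element of order $24$. By Hering's theorem and the proof of Lemma~\ref{Linear}, either $\Gamma_0\le\GamL(1,25)$ has a regular subgroup $A$ with a cyclic subgroup of index $2$, or $\Gamma_0$ has a regular normal subgroup $A\simeq\SL(2,3)$. For any sharply $2$-transitive group $V\rtimes A<F_4$ of degree $25$, the module of dimension $24$ occurs once in $\Alb_0$. By the observation above, the fixed algebra of $A$ has dimension $2$, and there is exactly one orbit of size $25$. We show that each of the two types gives exactly one class of groups.

For the first type we may assume that $A$ contains $\hat\gamma$. The module $X/5X$ has two irreducible $\langle\gamma\rangle$-submodules, namely the eigenspaces of $\gamma^3$, and $N_W(\langle\gamma\rangle)$ interchanges them. So the image of $A$ is the stabilizer of $V$ in $N_W(\langle\gamma\rangle)$, and (\ref{Elift}) gives uniqueness. This stabilizer is generated by $\gamma$ and $\beta\colon v\mapsto(j-k)v(1+i)/2$, where $\beta\gamma\beta^{-1}=\gamma^5$ and $\beta^2=\gamma^3$. Its elements of prime order lie in $\langle\gamma\rangle$, so it is regular on $V\setminus\{0\}$. Hence (\ref{Elift}) also gives existence.

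For the second type, $X\otimes\CC$ contains the quaternionic character of degree $2$ of $\SL(2,3)$, and hence contains it twice. So up to conjugacy the image of $A$ in $W$ is the group $B$ of right multiplications by the $24$ units of $X$. Then $V$ is one of the six minimal right ideals of $X/5X\simeq M_2(\FF_5)$, and $B$ is regular on the nonzero elements of each of them. The normalizer of $B$ is the rotation subgroup $W^+=B\rtimes S_4$ of $W$, where $S_4$ is the automorphism group of the ring $X$. This $S_4$ embeds in ${\rm PGL}(2,5)$, so it is transitive on the six ideals with cyclic stabilizers of order $4$.

We count the $\TT$-classes of subgroups of $N(\TT)$ that map isomorphically onto $B$. Two such subgroups differ by a cocycle $\delta\colon B\to\TT$. After conjugation, $\delta$ vanishes on a given subgroup of order $6$, and in particular on $-1$. It is then determined by $\delta(r)$, where $r$ is right multiplication by $i$. As $(1+r)\delta(r)=\delta(-1)=0$ and $\det(1+r)=4$, there are at most four classes.

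By (\ref{Elift}), each of the four groups of left multiplications of order $6$ provides a class, and $S_4$ permutes these four groups naturally. If two of the classes were equal, all four would be. Since $C_\TT(B)=1$, the Frattini argument would then lift $W^+$ isomorphically into $N(\TT)$. This is impossible, as the following known example shows (cf.~\cite{AH}). The element $(x_1,x_2,x_3,x_4)\mapsto(-x_2,x_1,-x_3,-x_4)$ of the Weyl group of ${\rm Spin}(9)$ lies in $W^+$ and has order $4$. The square of any preimage acts on $\RR^9$ as an involution whose $(-1)$-eigenspace has dimension $2$. So that preimage has order $8$ in ${\rm Spin}(9)$.

There are thus exactly four classes, and $S_4$ acts regularly on the $24$ pairs consisting of an ideal and a class. So $V\rtimes A$ exists and is unique up to conjugacy. Moreover, since $A\unlhd\Gamma_0$, the image of $\Gamma_0$ in $W$ lies in $W^+$ and fixes such a pair. Hence $\Gamma_0=A$, and this group has no element of order $12$. The two types therefore give two sets that are not isometric.
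\end{proof}

\end{document}
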